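\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A sharp Fourier restriction theorem for arbitrary convex conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the Fourier restriction estimates in Lorentz spaces for the cone in $\R^3$ over any convex curve, equipped with any measure. An estimate holds if and only if it holds for a positive operator which superposes Knapp examples. Neither smoothness nor finite type is assumed. For cones of finite type we obtain the complete list of estimates, including all endpoints. For $p<6/5$ and $q<p'/3$, convexity is not needed either.
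\end{abstract}

\tableofcontents

\section{Introduction and first considerations}

\subsection{Introduction}

Given a finite measure $\sigma$ on $\R^n$, the restriction problem is to decide for which exponents
\[
\|\hat F\|_{L^q(\sigma)}\le C\|F\|_{L^p(\R^n)},\qquad \hat F(\xi)=\int F(x)e^{-ix\cdot\xi}\,dx .
\]
For the circle the answer is $p<4/3$, $q\le p'/3$ \cite{F,Z}. Barcel\'o \cite{Ba1} found the same range for the circular cone in $\R^3$.

The range shrinks when the curvature vanishes somewhere. Sogge \cite{So} treated plane curves of type $M\ge3$. Cones over such curves were studied by Barcel\'o \cite{Ba2} and by Nicola \cite{N}, who obtained the strong type estimates for $p'\ge M+2$. Buschenhenke \cite{Bu} proved the $L^{p,r}\to L^{q,r}$ estimate for $p'>M+1$ and $1/q\ge(M+1)/p'$, and left open whether a weak type estimate holds at $p'=M+1$. Hickman \cite{H} combined Nicola's slicing argument with Sj\"olin's theorem \cite{Sj}. He obtained a uniform estimate for smooth convex cones with an affine invariant weight, for $p<4/3$ and $q=p'/3$, and also discussed Lorentz estimates in the finite type case. Fraccaroli \cite{Fr} removed the smoothness assumption from Sj\"olin's theorem.

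These results concern particular measures. We allow every measure on every convex curve, and give a necessary and sufficient condition for all exponents. The corresponding statement for plane curves is false, so we have to use the third dimension in an essential way.

Several ingredients are adapted from earlier work. Determinant functionals as in Chapter \ref{ch:overlap} appear in \cite{C,Gr}. Lemma \ref{branch} is a variant of the bilinear and broad--narrow decompositions of \cite{TVV,BG}. At $p=4/3$ we use a form of the trilinear restriction estimate of Bennett, Carbery and Tao \cite{BCT}, together with a localisation of the kind used for $\e$-removal in \cite{TV}. For the circular cone, Wolff's bilinear theorem \cite{W} could replace this part of the argument.

\subsection{The main theorem and necessary conditions}

Let $\mu$ be a finite, compactly supported Borel measure on $H=\{\xi\in\R^n:\xi_n=1\}$. Let $\sigma$ be the image of $d\mu\,dz$ on $H\times[1,2]$ under $(\xi,z)\mapsto z\xi$. If $n=3$ and $\mu$ is arclength on a curve, then $\sigma$ is comparable to surface measure on the cone over that curve. Put
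\[
SF(\xi)=\int_{|x\cdot\xi|\le1}F(x)\,dx,\qquad F\ge0 .
\]
Throughout, $1<p<\infty$, $1\le r\le\infty$, $0<q<\infty$ and $0<s\le\infty$. We denote by $\RR,\KK\in[0,\infty]$ the best constants in
\begin{align}
\|\hat F\|_{L^{q,s}(\sigma)}&\le\RR\,\|F\|_{L^{p,r}(\R^n)},\qquad F\in L^1,\label{R}\\
\|SF\|_{L^{q,s}(\mu)}&\le\KK\,\|F\|_{L^{p,r}(\R^n)},\qquad F\ge0.\label{K}
\end{align}
By regularisation, it is enough to test \eqref{R} on Schwartz functions. A convex curve is an arc of the boundary of a planar convex set.

\begin{thm}\label{main}
Let $n=3$ and let $\mu$ be supported on a compact convex curve. Then
\[
\RR\approx\KK ,
\]
with constants depending only on $p,r,q,s$. If $\mu\ne0$, both sides are infinite unless $p<4/3$ or $(p,r)=(4/3,1)$.
\end{thm}

The equivalence extends at once to finite unions of convex curves, hence to all curves of finite type. In a smaller range it needs no hypothesis on $\mu$.

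\begin{thm}\label{general}
Let $n\ge3$, $p'>2n$ and $q<p'/n$. Then $\RR\approx\KK$ for every $\mu$, with constants depending only on $n,p,r,q,s$.
\end{thm}

We do not know whether convexity can be dropped from Theorem \ref{main} for $6/5\le p\le4/3$.

In the main cases $\KK$ can be computed. Write $A(J)$ for the area of the convex hull of an arc $J$. If $\mu$ has an atom, no estimate holds. Otherwise, let $\D$ be the family of arcs obtained by repeatedly bisecting the curve into two arcs of equal mass.

\begin{cor}\label{lebesgue}
Let $\mu\neq0$ be a non-atomic measure on the graph of a convex Lipschitz function. Let $r=p<4/3$ and $s=q\ge1$. Then
\[
\RR^{p'}\approx
\begin{cases}
\displaystyle\sup_{I\in\D}\frac{\mu(I)^{p'/q}}{A(I)},& q>p,\\[3mm]
\displaystyle\sup_{I\in\D}\frac1{\mu(I)}\sum_{J\in\D,\,J\subset I}\frac{\mu(J)^{p'}}{A(J)},& q=p,\\[3mm]
\displaystyle\Big\|\sum_{I\in\D}\frac{\mu(I)^{p'-1}}{A(I)}\one_I\Big\|_{L^\varrho(\mu)},& q<p,\quad \dfrac1\varrho=p'\Big(\dfrac1q-\dfrac1p\Big).
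\end{cases}
\]
\end{cor}

The next result is the endpoint of Hickman's estimate, without any smoothness. Its analogue for the circle fails \cite{BCSS}.

\begin{cor}\label{affine}
Let $\mu$ be a measure on a convex curve with $\mu(J)^3\lesssim A(J)$ for all arcs $J$, for instance affine arclength. Then, uniformly in the curve,
\[
\|\hat F\|_{L^{4/3}(\sigma)}\lesssim\|F\|_{L^{4/3,1}(\R^3)} .
\]
\end{cor}

\begin{cor}\label{finite}
Let $\mu$ be arclength on a compact smooth plane curve of finite type, with maximal type $M\ge2$. Then $\RR<\infty$ if and only if $1/q\ge(M+1)/p'$ and one of the following holds:
\begin{enumerate}
\item $p<4/3$, and $s\ge r$ if $1/q=(M+1)/p'$;
\item $p=4/3$, $r=1$, and $s\ge4/3$ if $1/q=(M+1)/p'$.
\end{enumerate}
\end{cor}

The theorem of \cite{Bu} is the case $r=s$, $q\ge1$, $p'>M+1$. At the endpoint $p'=M+1$, $q=1$, the weak type estimate holds for $M\ge4$. It fails for $M=3$, where the best substitute is $L^{4/3,1}\to L^{1,4/3}$. The sufficiency of (i) can also be extracted from the affine estimate of \cite{H}; that of (ii) rests on Corollary \ref{affine}.

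We now turn to necessary conditions. For compact $J\subset H$ let
\[
T_J=\{x:|x\cdot\xi|\le1\text{ for all }\xi\in J\}.
\]
Let $n=3$. Choosing three points of $J$ with maximal determinant and using Cramer's rule, we see that $|T_J|\approx A(J)^{-1}$. Since $S\one_{T_J}\ge|T_J|$ on $J$, \eqref{K} implies the Knapp condition (compare \cite{O})
\begin{equation}\label{knapp}
\mu(J)\lesssim\KK^qA(J)^{q/p'} .
\end{equation}

\begin{rem}
By Corollary \ref{lebesgue}, the Knapp condition is sufficient on convex cones when $p<4/3$ and $q>p$. It is not sufficient on plane curves. An Ahlfors regular measure of dimension $d<1$ on the parabola satisfies it with $q=dp'/3$, and $q>p$ means $p'>1+3/d$. But $\int_{|x|<R}|\hat\mu|^2\gtrsim R^{2-d}$, so $\hat\mu\notin L^{p'}(\R^2)$ for $p'<4/d$.
\end{rem}

\begin{lem}\label{lower}
If $p'>n$, then $\KK\lesssim\RR$ for every $\mu$.
\end{lem}
\begin{proof}
For integrable $F\ge0$ put $\tilde F=\int_\R e^{-u^2}|u|^{-n}F(\cdot/u)\,du$. Then
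\[
\|\tilde F\|_{p,r}\lesssim\int e^{-u^2}|u|^{-n/p'}du\ \|F\|_{p,r}\lesssim\|F\|_{p,r}.
\]
For $1\le z\le2$, the Fourier transform of $\tilde F$ at $z\xi$ is $\sqrt\pi\int F(x)e^{-(zx\cdot\xi)^2/4}dx\gtrsim SF(\xi)$. General $F$ follow by monotone convergence.
\end{proof}

\section{Reduction of the problem}

A convex curve is a union of boundedly many rotated graphs of convex Lipschitz functions. So we consider only curves $\{(t,\phi(t),1)\}$ with such a function $\phi$. Arcs are closed, and arcs sharing only an endpoint are regarded as disjoint.

\subsection{Decomposition}

Suppose an arc $J$ is a graph over an interval of length $|J|$, and its slopes at interior points vary by $\theta_J$. Then
\begin{equation}\label{area}
A(J)\le|J|^2\theta_J .
\end{equation}
For disjoint subarcs $J_i$ of $J$, Lemma \ref{isop} gives
\begin{equation}\label{third}
\sum_iA(J_i)^{1/3}\lesssim A(J)^{1/3}.
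\end{equation}

For a finite, compactly supported measure $\nu$ on $H$ put $S^*\nu(x)=\nu\{\xi:|x\cdot\xi|\le1\}$. If $S^*\nu\in L^{b,\infty}$ for some $b<\infty$, then $\nu$ vanishes on hyperplanes through the origin. Otherwise $S^*\nu$ would be bounded below on an infinite tube.

\begin{defi}[Decomposition]
Let $\nu\ne0$ be a measure on the curve which vanishes on lines. Let $\D_k$ be the partition into $2^k$ arcs of mass $m_k=2^{-k}\nu(H)$ obtained by repeated bisection. For $I\in\D_k$, let $5I$ be the union of $I$ and its (at most) two neighbours on each side. Put
\[
N_k=\sum_{I\in\D_k}\frac1{A(I)},\qquad \Lambda(J)=\sup\sum_i\frac{\nu(J_i)^4}{A(J_i)},
\]
where the supremum is over finite families of disjoint subarcs of $J$, and $0/0=0$.
\end{defi}

The function $\Lambda$ is superadditive. Its value on the whole curve is denoted $\Lambda(\nu)$, and we set $\Lambda(\nu)=\infty$ if $\nu$ charges a line. Since $m_k\sum_{I\in\D_k}\one_{T_I}\le S^*\nu$, we have
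\begin{equation}\label{Nk}
N_k\lesssim m_k^{-1}\int_{\{S^*\nu\ge m_k\}}S^*\nu\,dx .
\end{equation}

Area preserving affine maps of $H$ extend to volume preserving linear maps of $\R^3$, and so change none of the norms we consider. Let $I$ be an arc with $A(I)>0$. By such a map we can arrange that $I$ lies over $[-\ell/2,\ell/2]$, that $\phi(\pm\ell/2)=0$, and that $\min\phi=-\ell$. Then $\ell^2/2\le A(I)\le\ell^2$. The rest of the curve consists of two \emph{branches}
\[
\xi=(\pm\psi_\pm(y),y,1),\quad y\ge0,\qquad \psi_\pm\text{ concave},\quad\psi_\pm(0)=\ell/2,\quad0\le\psi_\pm'\le1 .
\]
We call these the \emph{normal coordinates} of $I$.

A secant or tangent of the right branch has the form $t=uy+t_0$ with $0\le u\le1$ and $t_0\ge\ell/2$. So its distance in the $t$-direction from any point of the left branch is at least $\ell$. The same holds with the branches interchanged. In particular, if $\xi,\xi'$ lie on one branch and $\xi''$ on the other, then
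\begin{equation}\label{det}
|\det(\xi,\xi',\xi'')|\ge d(\xi,\xi'):=\ell\,|y-y'| .
\end{equation}

\subsection{The heart of the problem}

For a function $f$ on $H\times[1,2]$ write $f_\xi=f(\xi,\cdot)$ and
\[
G_\xi(x)=\widehat{f_\xi}(x\cdot\xi)=\int_1^2e^{-izx\cdot\xi}f(\xi,z)\,dz,\qquad E_\nu f=\int G_\xi\,d\nu(\xi).
\]
We call $f$ \emph{$\rho$-normalised} if $\|f_\xi\|_{L^\rho}\le1$ for all $\xi$. Then $|G_\xi|\le1$, and $f$ is also normalised for every smaller exponent.

\begin{thm}\label{heart}
Let $1<\rho\le\infty$, $1\le v\le\infty$, and let $f$ be $\rho$-normalised. Then
\begin{equation}\label{dom}
\|E_\nu f\|_{b,v}\lesssim\|S^*\nu\|_{b,v}
\end{equation}
holds uniformly in $\nu$ in each of the following cases:
\begin{enumerate}
\item $2n<b<\infty$ and $\rho'<b/n$;
\item $n=3$, $\nu$ is supported on a convex graph, $4<b\le6$ and $\rho'<b/3$;
\item $n=3$, $\nu$ is supported on a convex graph, $b=4$, $v=\infty$ and $\rho=2$.
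\end{enumerate}
In case \textup{(iii)}, more precisely, $\|E_\nu f\|_{4,\infty}^4\lesssim\Lambda(\nu)\lesssim\|S^*\nu\|_{4,\infty}^4$.
\end{thm}

This is proved in Chapters \ref{ch:overlap} to \ref{ch:proof}. We first draw the consequences.

\begin{lem}\label{dual}
Suppose $q<\rho'$ and \eqref{dom} holds with $(b,v)=(p',r')$ for all $\nu=g\mu$ with bounded $g\ge0$. Then $\RR\lesssim\KK$.
\end{lem}
\begin{proof}
Let $\|F\|_{p,r}\le1$ and $h(\xi)=\|\hat F(z\xi)\|_{L^{\rho'}(dz)}$. Let $\mathcal B$ be the set of non-negative functions in the unit ball of $L^{p,r}$, taken in an equivalent norm. Choose a $\rho$-normalised $f$ with $h(\xi)=\int\hat F(z\xi)f(\xi,z)\,dz$. For bounded $g\ge0$,
\begin{equation}\label{HB}
\int hg\,d\mu=\int F\,E_{g\mu}f\,dx\lesssim\|S^*(g\mu)\|_{p',r'}\le C\sup_{F_0\in\mathcal B}\int g\,SF_0\,d\mu .
\end{equation}
For a large constant $C'$, consider the convex set of real $u\in L^1(\mu)$ such that $u\le C'SF_0$ for some $F_0\in\mathcal B$. A functional $g\in L^\infty(\mu)$ which is bounded above on this set is non-negative. So by \eqref{HB} and the Hahn--Banach theorem, $h$ lies in its closure. Hence $h\le C'\liminf SF_j$ almost everywhere for some $F_j\in\mathcal B$. Fatou's lemma gives $\|h\|_{L^{q,s}(\mu)}\lesssim\KK$. Finally,
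\[
\sigma\{|\hat F|>\tau\}\le\int\min\{1,(h/\tau)^{\rho'}\}\,d\mu,
\]
and Lemma \ref{hardy} applies because $q<\rho'$.
\end{proof}

Theorem \ref{general} follows from Lemmas \ref{lower} and \ref{dual} and Theorem \ref{heart}(i), with $\max\{q,2\}<\rho'<p'/n$.

\begin{proof}[Proof of Corollary \ref{affine}]
By H\"older's inequality, $(g\mu)(J)^4\lesssim A(J)\int_Jg^4d\mu$. So $\Lambda(g\mu)\lesssim\int g^4d\mu$. Apply Theorem \ref{heart}(iii) to $\nu=g\mu$ and $f/g$, where $g(\xi)=\|f_\xi\|_2$. This gives $\|E_\mu f\|_{4,\infty}\lesssim\|f\|_{L^4(d\mu\,dz)}$, and the claim follows by duality. Affine arclength satisfies the hypothesis by Lemma \ref{isop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu\ne0$. By Lemma \ref{examples}(i), $\KK=\infty$ if $p>4/3$, or if $p=4/3$ and $r>1$. For $p\le4/3$, Lemma \ref{lower} gives $\KK\lesssim\RR$. If $\RR<\infty$ for some $p>4/3$, convolve $F$ with a Schwartz function whose Fourier transform is $1$ on the cone. Young's inequality then gives $\RR<\infty$ for $(p,r)=(4/3,\infty)$, which we have excluded.

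It remains to prove $\RR\lesssim\KK$ when $\KK<\infty$. Summing \eqref{knapp} over fine partitions and using \eqref{third}, we see that $q\le p'/3$. If $(p,r)=(4/3,1)$, then $q<2$, and we apply Lemma \ref{dual} with $\rho=2$. If $p<4/3$ and $q<p'/3$, we apply it with $\max\{q,1\}<\rho'<p'/3$.

Finally let $p<4/3$ and $q=p'/3$. By \eqref{knapp}, Corollary \ref{affine} applies to $\KK^{-q}\mu$. Real interpolation \cite[Section 5.3]{BL} with the trivial $L^1\to L^\infty$ bound gives $\|\hat F\|_{L^{q,r}(\sigma)}\lesssim\KK\|F\|_{p,r}$. So we only need to show that $r\le s$.

By \eqref{knapp} and \eqref{area}, $\mu(J)\lesssim|J|^{2/3}\theta_J^{1/3}$. H\"older's inequality shows that $\mu=g\,dt$ is absolutely continuous. Take a Lebesgue point $t_0$ of $g$ with $g(t_0)>0$ at which $\phi'$ is differentiable. For large $k$, the arc $J_k$ over $[t_0+2^{-k},t_0+2^{1-k}]$ has $\mu(J_k)\approx2^{-k}$. Also $A(J_k)\approx2^{-3k}$, by \eqref{area} and \eqref{knapp}. Lemma \ref{examples}(ii) gives $r\le s$.
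\end{proof}

\section{Estimation of the overlap}\label{ch:overlap}

In this chapter we prove Theorem \ref{heart}(i). The point is that slabs in arbitrary positions overlap no more, up to a constant, than slabs through the origin.

\begin{lem}\label{overlap}
Let $b>n$, and let $B(\xi)\subset\R$ be a measurable family of sets with $|B(\xi)|\le W$. Then $w(x)=\nu\{\xi:x\cdot\xi\in B(\xi)\}$ satisfies
\[
\|w\|_{b,v}\lesssim W^{n/b}\|S^*\nu\|_{b,v}.
\]
\end{lem}
\begin{proof}
We may assume that the right side is finite. Then $\nu^n$-almost every $\Xi=(\xi_1,\dots,\xi_n)$ is a basis. Put $R(\Xi)=\{\sum a_i\xi_i:|a_i|\le1\}$.

Among $n+1$ vectors, choose $n$ with maximal determinant. By Cramer's rule the remaining vector lies in their set $R$. By symmetry, every probability measure $\pi\ll\nu$ therefore satisfies $\int\pi(R(\Xi))\,d\pi^n\ge1/(n+1)$. Hence
\[
\pi^n\{\Xi:\pi(R(\Xi))\ge c\}\ge c,\qquad c=\frac1{2n+2}.
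\]
If $w(x)>\tau$, apply this to the normalised restriction of $\nu$ to $\{\xi:x\cdot\xi\in B(\xi)\}$. We get
\[
c\tau^n\le\int_{\nu(R(\Xi))\ge c\tau}\prod_i\one_{B(\xi_i)}(x\cdot\xi_i)\,d\nu^n(\Xi).
\]
The parallelepiped $\{x:|x\cdot\xi_i|\le1/n\text{ for all }i\}$ has volume $\approx|\det\Xi|^{-1}$, and $S^*\nu\ge\nu(R(\Xi))$ on it. Integrating in $x$, we obtain
\[
|\{w>\tau\}|\lesssim\frac{W^n}{\tau^n}\int_{\nu(R(\Xi))\ge c\tau}\frac{d\nu^n(\Xi)}{|\det\Xi|}
\lesssim\frac{W^n}{\tau^n}\int_{\{S^*\nu\ge c\tau\}}(S^*\nu)^n\,dx .
\]
Lemma \ref{hardy} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heart}\textup{(i)}]
We may assume $2\le\rho'<b/n$. By the Hausdorff--Young inequality, $B_j(\xi)=\{|\widehat{f_\xi}|>2^{-j}\}$ has measure $\lesssim2^{j\rho'}$. The corresponding functions $w_j$ satisfy $|E_\nu f|\le2\sum_{j\ge1}2^{-j}w_j$. Thus
\[
\|E_\nu f\|_{b,v}\lesssim\sum_{j\ge1}2^{-j(1-n\rho'/b)}\|S^*\nu\|_{b,v}\lesssim\|S^*\nu\|_{b,v}.\qedhere
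\]
\end{proof}

\section{$L^p$-estimates for products}\label{ch:products}

Now $n=3$, and $\nu$ is a measure on a convex graph which vanishes on lines. For an arc $J$ we write $E_J=\int_JG_\xi\,d\nu$. Fix $I\in\D_k$, and arcs $I_-,I_+\in\D_k$ in $5I$ to the left and to the right of $I$. We shall estimate the measure of
\[
\Omega(\lambda)=\{x:|E_{I_-}(x)|>\lambda m_k,\ |E_{I_+}(x)|>\lambda m_k\}.
\]
This set is empty for $\lambda\ge1$, so let $0<\lambda<1$. We use the normal coordinates of $I$.

\subsection{The range $4<b\le6$}

\begin{lem}\label{fourier}
Let $\xi_1,\dots,\xi_5\in H$, let $f_i$ be smooth and supported in $[1,2]$, and put $G_i(x)=\hat f_i(x\cdot\xi_i)$. Let
\[
\Delta=\max_{i,j,l\le4}|\det(\xi_i,\xi_j,\xi_l)|>0,\qquad\Delta'=\max_{i,j\le4}|\det(\xi_i,\xi_j,\xi_5)| .
\]
Then $P=G_1G_2\overline{G_3G_4}$ satisfies
\[
\Big|\int P\Big|\lesssim\Delta^{-1}\prod_{i\le4}\|f_i\|_4,\qquad
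\Big|\int P\,|G_5|\Big|\lesssim(\Delta\Delta')^{-1/2}\prod_{i\le5}\|f_i\|_\infty .
\]
\end{lem}
\begin{proof}
We have $P=\hat\Psi$, where $\Psi$ is the density of the image of $f_1(z_1)f_2(z_2)\overline{f_3(z_3)f_4(z_4)}\,dz$ under $z\mapsto z_1\xi_1+z_2\xi_2-z_3\xi_3-z_4\xi_4$. Signs and conjugates play no role, so assume $\Delta=|\det(\xi_1,\xi_2,\xi_3)|$. Then $\xi_4=\sum_{i\le3}a_i\xi_i$ with $|a_i|\le1$, and
\[
|\Psi(\zeta)|\le\Delta^{-1}\int|f_4(z)|\prod_{i\le3}|f_i(L_i(\zeta)\pm a_iz)|\,dz
\]
for certain linear forms $L_i$. At $\zeta=0$ the integrand vanishes unless all $|a_i|\ge1/2$. As $\int P=(2\pi)^3\Psi(0)$, H\"older's inequality gives the first bound.

For the second, put $W=|\hat f_5|$. By Fourier inversion,
\[
\Big|\int P\,|G_5|\Big|\lesssim\int|\Psi(u\xi_5)\hat W(u)|\,du .
\]
If $\Psi(u\xi_5)\ne0$, then $u\xi_5=\sum_{i\le4}\pm z_i\xi_i$ with $z_i\in[1,2]$, so $|u|\Delta'\lesssim\Delta$. Now use the Cauchy--Schwarz inequality, together with $\|\Psi\|_\infty\le\Delta^{-1}\prod_{i\le4}\|f_i\|_\infty$ and $\|\hat W\|_2\lesssim\|f_5\|_\infty$.
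\end{proof}

\begin{lem}\label{middle}
Let $4<b\le6$ and $\rho'<b/3$. There are $b_0,b_1$, depending only on $b$ and $\rho$, with $4\le b_0<b<b_1$, such that for $\rho$-normalised $f$
\[
|\Omega(\lambda)|\lesssim B\lambda^{-b_0},\qquad\text{where}\quad B=\sup_{j\ge k}\Big(\frac{m_j}{m_k}\Big)^{b_1}\sum_{J\in\D_j,\ J\subset5I}\frac1{A(J)} .
\]
\end{lem}
\begin{proof}
Multiplying $\nu$ by a constant, we assume $m_k=1$. We also assume $B<\infty$.

\step{1}{Let $0<a\le1/2$, $b_1<2+2/a$, and $U(\xi)=\int_{I_\pm}d(\xi,\xi')^{-a}d\nu(\xi')$. Then $\|U\|_{L^{1/a}(I_\pm,\nu)}\lesssim B^a$.}

For $J\in\D_j$ with $J\subset I_\pm$, let $d_J$ be the value of $d$ at the endpoints of $J$. View $J$ as a graph over the $y$-axis. Then \eqref{area} gives $A(J)\le\ell^{-2}d_J^2\theta_J$, and $\sum_J\theta_J\le1$. Since $\ell^{-2}\le A(I)^{-1}\le B$, the Cauchy--Schwarz inequality yields
\[
\sum_Jd_J^{-1}\le\ell^{-1}\Big(\sum_JA(J)^{-1}\Big)^{1/2}\le B\,m_j^{-b_1/2}.
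\]
Suppose the arc between $\xi$ and $\xi'$ has mass in $(2m_j,4m_j]$. Then it contains a neighbour $J\in\D_j$ of the arc of $\D_j$ which contains $\xi$, and so $d(\xi,\xi')\ge d_J$. By Minkowski's inequality,
\[
\|U\|_{1/a}\lesssim\sum_{j>k}m_j\Big(m_j\sum_Jd_J^{-1}\Big)^a\le B^a\sum_{j>k}m_j^{1+a-ab_1/2}\lesssim B^a .
\]

\step{2}{We have}
\begin{align}
\textstyle\int|E_{I_-}|^2|E_{I_+}|^2&\lesssim B\quad\text{if $f$ is $4$-normalised and $b_1<6$},\label{four}\\
\textstyle\int|E_{I_-}|^3|E_{I_+}|^2&\lesssim B\quad\text{if $f$ is $\infty$-normalised and $b_1<8$},\label{five}\\
\textstyle\int|E_{I_-}|^3|E_{I_+}|^3&\lesssim B\quad\text{if $f$ is $2$-normalised and $b_1<8$}.\label{six}
\end{align}

By truncation, mollification in $z$ and Fatou's lemma, we may assume that the $f_\xi$ are uniformly smooth. The $\widehat{f_\xi}$ then decay uniformly, and the bounds below also justify Fubini's theorem. Let $\xi_i\in I_-$ for odd $i$ and $\xi_i\in I_+$ for even $i$. Put $G_i=G_{\xi_i}$ and $d_{ij}=d(\xi_i,\xi_j)$. By \eqref{det},
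\[
\Delta\ge\max\{d_{13},d_{24}\},\qquad\Delta'\ge\max\{d_{15},d_{35}\}\ge d_{13}/2 .
\]
For \eqref{four}, expand $|E_{I_-}E_{I_+}|^2$. By Lemma \ref{fourier}, each term has integral $\lesssim(d_{13}d_{24})^{-1/2}$. Integrate in the $\xi_i$ and use Step 1 with $a=1/2$.

For \eqref{five}, expand in the same way and bound the extra factor by $\int|G_5|\,d\nu(\xi_5)$. Each term has integral $\lesssim(\Delta\Delta')^{-1/2}\lesssim(d_{13}d_{15}d_{24})^{-1/3}$. Use Step 1 with $a=1/3$.

For \eqref{six}, note that $\int|G_iG_jG_l|^2\lesssim|\det(\xi_i,\xi_j,\xi_l)|^{-1}$ by Plancherel's theorem. Split $\{1,\dots,6\}$ into a triple with two odd indices and a triple with two even indices, in the most favourable way. The Cauchy--Schwarz inequality and \eqref{det} give
\[
\int\prod_{i\le6}|G_i|\lesssim\big(\max\{d_{13},d_{15}\}\max\{d_{24},d_{26}\}\big)^{-1/2}\le(d_{13}d_{15}d_{24}d_{26})^{-1/4}.
\]
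Use Step 1 with $a=1/4$.

\step{3}{Conclusion.}

We may assume $2<\rho\le4$. Write $f=f'+f''$, where $f'=f\one_{\{|f|\le D\}}$.

If $b<6$, take $b_1\in(b,6)$ and $D^{1-\rho}=\lambda/2$. Then $f''$ contributes at most $\lambda/2$ to $E_{I_\pm}$, and $\|f'_\xi\|_4^4\le D^{4-\rho}$. By \eqref{four}, $|\Omega(\lambda)|\lesssim B\lambda^{-4}D^{4-\rho}\approx B\lambda^{-3\rho'}$. So $b_0=3\rho'$ works.

If $b=6$, take $b_1=7$ and $D=\lambda^{-1/10}$. Note that $\|f''_\xi\|_2\le D^{1-\rho/2}$. Apply \eqref{five} when $f'$ occurs on both arcs, and \eqref{six} in the three other cases, rescaling the two factors separately. This gives
\[
|\Omega(\lambda)|\lesssim B\big(\lambda^{-5}D^5+\lambda^{-6}D^{3(1-\rho/2)}\big)\lesssim B\lambda^{-b_0}
\]
for some $b_0<6$.
\end{proof}

\subsection{The endpoint $b=4$}

Here we need a power gain over the bilinear $L^2$ estimate.

\begin{lem}\label{endpoint}
If $f$ is $2$-normalised, then $|\Omega(\lambda)|\lesssim\Lambda(5I)\,m_k^{-4}\lambda^{-4+1/200}$.
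\end{lem}
\begin{proof}
The claim is invariant under multiplying $\nu$ by a constant and under dilating $H$. So assume $m_k=\Lambda(5I)=1$. Then $\ell^2\ge A(I)\ge1$.

We view arcs $J\subset I_\pm$ as graphs over the $y$-axis. By \eqref{area},
\begin{equation}\label{mass}
\nu(J)\le\big(\Lambda(J)|J|^2\theta_J\big)^{1/4}.
\end{equation}
Hence $\sum_i\nu(J_i)^2/|J_i|\le(\Lambda(J)\theta_J)^{1/2}$ for every partition of $J$. By F.~Riesz's criterion, $\nu=g\,dy$ on $I_\pm$, and
\begin{equation}\label{L2}
L(J):=\int_Jg^2\,dy\le(\Lambda(J)\theta_J)^{1/2}\le1 .
\end{equation}
Put $\e=1/100$. Let $\eta$ be a small absolute constant with $1/\eta\in\mathbb N$, to be fixed in Step 5.

\step{1}{If $J_\pm\subset I_\pm$ lie on opposite sides of an arc $I'\supset I$, then $\|E_{J_-}E_{J_+}\|_2^2\lesssim A(I')^{-1/2}$.}

In this step we use the normal coordinates of $I'$, in which \eqref{L2} is equally valid. Fix $\xi''\in J_+$, and parametrise $J_-$ by $\xi(y)$. By \eqref{det}, the Lipschitz map $(y,z,z'')\mapsto z\xi(y)+z''\xi''$ is injective, and its Jacobian is at least $A(I')^{1/2}$ almost everywhere. Plancherel's theorem gives $\|E_{J_-}G_{\xi''}\|_2^2\lesssim A(I')^{-1/2}L(J_-)$. Now integrate in $\xi''$, using Minkowski's inequality and $\nu(J_+)\le1$.

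\step{2}{Reduction to a bounded region.}

Let $K=\lambda^{-1/100}$. If $\ell\ge K$, Step 1 proves the lemma. Otherwise, split both $I_\pm$ at height $y=K$. The upper part of either arc is separated from the other arc by some $I'$ with $A(I')\ge\ell K/2$. By Step 1, the upper parts therefore contribute $O(\lambda^{-4}K^{-1/2})$ to $|\Omega(\lambda)|$, which is acceptable.

Let $J_3$ be the lower part of $I_-$. Cut the lower part of $I_+$ into $O(K)$ arcs $J_0$ with $|J_0|\le\eta^2$. Put $\kappa=c\lambda/K$ with a small constant $c$. It suffices to prove, for each $J_0$, that
\begin{equation}\label{goal}
\big|\{|E_{J_0}|>\kappa,\ |E_{J_3}|>\kappa\}\big|\lesssim\kappa^{-18/5},
\end{equation}
because $K\kappa^{-18/5}\lesssim\lambda^{-3.7}$. By Step 1 we may assume that $\kappa$ is small. On the remaining arcs, $0\le y\le1/\kappa$ and $|t|\le2/\kappa$.

\step{3}{Let $J$ be a subarc of $J_0$ or $J_3$, let $0<\delta\le\kappa^{100}$, and put}
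\[
\Sigma=\{z\xi+(u,0,0):\xi\in J,\ 1\le z\le2,\ |u|\le\delta\}.
\]
\emph{Then there is $w\in L^2(\Sigma)$ with $\|w\|_2^2\lesssim L(J)/\delta$ and $\|E_J-\hat w\|_\infty\lesssim\kappa^4$.}

Let $\delta_0=\kappa^{40}$. Divide $J$ into $O(\delta_0^{-1})$ arcs according to consecutive intervals of slopes of length $\delta_0$. Call such an arc long if its length exceeds $\delta_0^{1/2}$. There are at most $\kappa^{-1}\delta_0^{-1/2}$ long arcs. By \eqref{mass} and H\"older's inequality, their total mass is at most $\kappa^{-1/2}(\kappa^{-1}\delta_0^{1/2})^{1/4}\le\kappa^4$. We may therefore discard them.

Let $J'$ be the union of the other arcs, and let $\varsigma$ be the image of $dy\,dz$ on $J'\times[1,2]$ under $(y,z)\mapsto z\xi(y)$. The $y$-derivative of the phase $x\cdot\xi(y)$ is monotone. On all but $O(1)$ of the arcs it has modulus at least $\delta_0|x_1|$. Van der Corput's lemma gives
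\[
|\hat\varsigma(x)|\lesssim\delta_0^{1/2}+\delta_0^{-2}|x_1|^{-1}.
\]
Let $\varsigma_\delta$ be the average of the translates of $\varsigma$ by $(u,0,0)$, $|u|\le\delta$. It has a density bounded by $\delta^{-1}\one_\Sigma$, and
\[
|\hat\varsigma-\hat\varsigma_\delta|\lesssim\min\{1,\delta|x_1|\}\,|\hat\varsigma|\lesssim\kappa^{20}.
\]
So for $h\in L^1\cap L^2$ we have $\int|\hat h|^2d\varsigma\lesssim\kappa^{20}\|h\|_1^2+\delta^{-1}\|\hat h\|_{L^2(\Sigma)}^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\int E_{J'}h\Big|\lesssim\kappa^{10}\|h\|_1+(L(J)/\delta)^{1/2}\|\hat h\|_{L^2(\Sigma)} .
\]
Extend this functional to $L^1(\R^3)\times L^2(\Sigma)$ by the Hahn--Banach theorem. The extension is represented by a function in $L^\infty$ of norm $O(\kappa^{10})$ and by the required $w$.

\step{4}{Passage to three arcs.}

Fix $x$ with $|E_{J_0}(x)|>\kappa$. Push the measure $G_\xi(x)\,d\nu(\xi)$ on $J_0$ forward by the slope $\psi_+'\in[0,1]$. By \eqref{mass}, Lemma \ref{branch} applies with $\beta=1/4$. It yields two dyadic intervals of slopes, of some length $\theta\gtrsim\kappa^4$. Divide each of them into $1/\eta$ equal parts and keep the part with the largest contribution. We obtain intervals $U_1,U_2$ of length $\eta\theta$, at distance at least $\theta$, which lie in a common interval of length $4\theta$. The corresponding arcs $J_1,J_2\subset J_0$ satisfy
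\[
|E_{J_1}(x)|,\ |E_{J_2}(x)|\ge\kappa_1,\qquad\kappa_1\approx\kappa^{1+\e}.
\]
This forces $\nu(J_1)\ge\kappa_1$. For fixed $\theta$ each arc has $O(1)$ possible partners, so only $O(\kappa_1^{-1})$ pairs occur as $x$ varies.

\step{5}{For each such pair,}
\begin{equation}\label{three}
\big|\{\min_{i\le3}|E_{J_i}|\ge\kappa_1\}\big|\lesssim\kappa_1^{-3}\kappa^{-\e}\big(\Lambda(J_1)\Lambda(J_2)\big)^{1/4}.
\end{equation}

Let $\delta=\kappa^{110}$. Apply Step 3 to $J_1,J_2,J_3$ with thicknesses $\delta_1=\delta_2=\delta$ and $\delta_3=\delta/\theta$. We get functions $w_i$ supported in sets $\Sigma_i$. On the set in \eqref{three}, $|\hat w_i|\ge\kappa_1/2$.

To the line $t=uy+t_0$ we attach the vector $\mathbf n=(1,-u,-t_0)$. Fix a point $Q\in J_1$ and slopes $u_i\in U_i$. For $i=1,2$, let $\mathbf n_i$ belong to the line through $Q$ with slope $u_i$. Let $\mathbf n_3=(0,0,\eta\theta)$. Then
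\[
\mathbf n=a_1\mathbf n_1+a_2\mathbf n_2+a_3\mathbf n_3,\qquad a_1=\frac{u_2-u}{u_2-u_1},\quad a_2=1-a_1,\quad a_3=\frac{\mathbf n\cdot Q}{\eta\theta}.
\]
Consider a supporting line of $J_i$ whose slope lies between the extreme slopes of $J_i$.
\begin{itemize}
\item If $i=1$, then $|a_2|\le\eta$. Also $|\mathbf n\cdot Q|\le4\theta|J_0|$, so $|a_3|\le4\eta$. The case $i=2$ is the same with $a_1$ and $a_2$ interchanged.
\item If $i=3$, then $|a_1|,|a_2|\le2/\theta$. Also $|\mathbf n\cdot Q|\ge\ell\ge1$, so $|a_3|\ge1/(\eta\theta)$.
\end{itemize}
Let $\xi,\xi'\in J_i$ and $z,z'\in[1,2]$. As the supporting line moves continuously from $\xi$ to $\xi'$, the quantity $\mathbf n\cdot(z\xi-z'\xi')$ passes through zero. So for each $\zeta\in\Sigma_i-\Sigma_i$ there is such a line with $|\mathbf n\cdot\zeta|\le2\delta_i$. In the coordinates $\tilde\zeta_j=\mathbf n_j\cdot\zeta$ we conclude that
\[
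|\tilde\zeta_i|\le C\eta|\tilde\zeta|+C\delta,\qquad|\tilde\zeta|\le C/\kappa,
\]
where $C$ is absolute. This change of coordinates has determinant $\approx\eta\theta^2$ in absolute value. We fix $\eta$ so small that Lemma \ref{trilinear} applies with the exponent $\e/111$. Changing variables, we obtain
\[
\int|\hat w_1\hat w_2\hat w_3|\lesssim\theta^{-1}\kappa^{-\e}\delta^{3/2}\prod_i\|w_i\|_2\lesssim\kappa^{-\e}\theta^{-1/2}\big(L(J_1)L(J_2)L(J_3)\big)^{1/2}.
\]
Now \eqref{L2} and Chebyshev's inequality give \eqref{three}.

\step{6}{Summation.}

Fix $\theta$. Since $\Lambda$ is superadditive and there are $O(\kappa_1^{-1})$ pairs, H\"older's inequality gives $\sum(\Lambda(J_1)\Lambda(J_2))^{1/4}\lesssim\kappa_1^{-1/2}$. There are $O(\log\frac1\kappa)$ values of $\theta$. So the left side of \eqref{goal} is $\lesssim\kappa_1^{-7/2}\kappa^{-\e}\log\frac1\kappa\lesssim\kappa^{-18/5}$.
\end{proof}

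\section{Proof of the main theorem}\label{ch:proof}

\subsection{Application of the results of Chapter \ref{ch:products}}

It remains to prove Theorem \ref{heart}(ii) and (iii). We may assume that $\nu\neq0$ vanishes on lines. Parametrise the curve by mass, and apply Lemma \ref{branch} with $\beta=1$ to the measure $G_\xi(x)\,d\nu(\xi)$. For any $\e>0$, this shows that $\{|E_\nu f|>\tau\}$ is covered by the sets
\begin{equation}\label{cover}
\Omega\big(c(\tau/m_k)^{1+\e}\big),\qquad I\in\D_k,\quad m_k\gtrsim\tau .
\end{equation}
There are at most four choices of $I_\pm$ for each $I$.

\begin{proof}[Proof of Theorem \ref{heart}\textup{(ii)}]
Take $b_0,b_1$ from Lemma \ref{middle}, and $\e$ so small that $b_2=(1+\e)b_0<b$. By \eqref{cover} and \eqref{Nk},
\begin{align*}
|\{|E_\nu f|>\tau\}|&\lesssim\sum_{m_k\gtrsim\tau}\Big(\frac{m_k}\tau\Big)^{b_2}\sum_{j\ge k}\Big(\frac{m_j}{m_k}\Big)^{b_1}N_j
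\lesssim\sum_jN_j\min\Big\{\Big(\frac{m_j}\tau\Big)^{b_2},\Big(\frac{m_j}\tau\Big)^{b_1}\Big\}\\
&\lesssim\int\min\Big\{\Big(\frac{S^*\nu}\tau\Big)^{b_2},\Big(\frac{S^*\nu}\tau\Big)^{b_1}\Big\}\,dx .
\end{align*}
Lemma \ref{hardy} gives \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heart}\textup{(iii)}]
We have $\sum_{I\in\D_k}\Lambda(5I)\le5\Lambda(\nu)$. With $\e=1/1600$, Lemma \ref{endpoint} and \eqref{cover} yield
\[
|\{|E_\nu f|>\tau\}|\lesssim\tau^{-4}\Lambda(\nu)\sum_{m_k\gtrsim\tau}(\tau/m_k)^{1/400}\lesssim\tau^{-4}\Lambda(\nu).
\]
Now let $J_i$ be finitely many disjoint arcs of positive mass. For large $k$, each $J_i$ contains $n_i\ge\nu(J_i)/(2m_k)$ arcs $I\in\D_k$. By H\"older's inequality and \eqref{third},
\[
n_i^4\le\Big(\sum_{I\subset J_i}A(I)^{1/3}\Big)^3\sum_{I\subset J_i}\frac1{A(I)}\lesssim A(J_i)\sum_{I\subset J_i}\frac1{A(I)} .
\]
Hence $\sum_i\nu(J_i)^4/A(J_i)\lesssim m_k^4N_k$. By \eqref{Nk}, this is $\lesssim\|S^*\nu\|_{4,\infty}^4$.
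\end{proof}

\subsection{The explicit conditions}

\begin{proof}[Proof of Corollary \ref{lebesgue}]
Put $a=q'>1$, $b=p'$ and $w_I=\mu(I)^b/A(I)$. By Theorem \ref{main} and duality, $\RR$ is comparable to the norm $\KK$ of $g\mapsto S^*(g\mu)$ from $L^a(\mu)$ to $L^b$. Let $\mathcal M$ be the uncentred maximal operator over arcs with respect to $\mu$. We claim that for $g\ge0$
\begin{equation}\label{twosided}
\sum_{I\in\D}w_I\inf_Ig^b\lesssim\|S^*(g\mu)\|_b^b\lesssim\sum_{I\in\D}w_I\inf_I(\mathcal Mg)^b .
\end{equation}
For the first inequality let $O_j=\{g>2^j\}$ and $S_j=S^*(\one_{O_j}\mu)$. Arguing as for \eqref{Nk} and summing over the generations, we get $\sum_{I\subset O_j}w_I\lesssim\int S_j^b$. Moreover,
\[
\sum_j(2^jS_j)^b\le\Big(\sum_j2^jS_j\Big)^b\lesssim S^*(g\mu)^b .
\]
For the second, note that a slab $\{|x\cdot\xi|\le1\}$ meets the graph in at most two arcs. One of them carries half of $S^*(g\mu)(x)$, and it contains some $I\in\D$ of comparable $\mu$-measure. Thus $x\in T_I$ and $S^*(g\mu)(x)\lesssim\mu(I)\inf_I\mathcal Mg$. This proves \eqref{twosided}.

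The rest is a standard argument for dyadic embeddings; compare \cite{COV}. Let $a\le b$, and let $C_*$ be the best constant in $\sum_{J\subset I}w_J\le C_*\mu(I)^{b/a}$. Taking $g=\one_I$ in \eqref{twosided} gives $C_*\lesssim\KK^b$. Conversely, the right side of \eqref{twosided} is
\[
\lesssim C_*\sum_j2^{jb}\mu\{\mathcal Mg>2^j\}^{b/a}\lesssim C_*\|g\|_a^b .
\]
This settles $q=p$. If $a<b$, summing a geometric series gives $C_*\approx\sup_Iw_I\mu(I)^{-b/a}$, which settles $q>p$.

Let $a>b$ and $W=\sum_Iw_I\mu(I)^{-1}\one_I$, so that $\varrho=(a/b)'$. The right side of \eqref{twosided} is at most $\int W(\mathcal Mg)^bd\mu\lesssim\|W\|_\varrho\|g\|_a^b$. Conversely, for $h\ge0$ the left inequality with $g=(\mathcal Mh)^{1/b}$ gives
\[
\int Wh\,d\mu\le\sum_Iw_I\inf_I\mathcal Mh\lesssim\KK^b\|h\|_{a/b}.\qedhere
\]
\end{proof}

\section{On the necessity of the Lorentz exponents}

In this chapter, constants may depend on the curve and on $\mu$.

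\begin{lem}\label{examples}
Let $\mu\ne0$ be supported on a convex graph, and let $\KK<\infty$.
\begin{enumerate}
\item Either $p<4/3$ or $(p,r)=(4/3,1)$.
\item If there are disjoint arcs $J_k$, $k\ge k_0$, with $\mu(J_k)\approx2^{-k}$ and $A(J_k)\approx2^{-kp'/q}$, then $r\le s$.
\item Let $\mu=dt$ and $\phi''\approx t^{M-2}$ on some interval $(0,t_0]$. If $p=4/3$, $r=1$ and $q=4/(M+1)$, then $s\ge4/3$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Divide the curve into $O(2^k)$ arcs with $|J|,\theta_J\le2^{-k}$. In each $T_J$ choose a subset of measure $\approx2^{3k}$, and let $O_k$ be the union of these subsets. Then $|O_k|\lesssim2^{4k}$, and $S\one_{O_k}\gtrsim2^{3k}$ on the whole curve. So $F=\sum_{k=1}^N2^{-3k}\one_{O_k}$ satisfies $SF\gtrsim N$. On the other hand, $\|F\|_{4/3,r}\lesssim N^{1/r}$, and $\|F\|_{p,r}\lesssim1$ for $p>4/3$. Let $N\to\infty$.

(ii) Let $F=\sum_k|T_{J_k}|^{-1/p}\one_{T_{J_k}}$, summed over $N$ consecutive indices. The volumes grow geometrically, so $\|F\|_{p,r}\lesssim N^{1/r}$. On $J_k$ we have $SF\gtrsim2^{k/q}$. Thus $N^{1/s}\lesssim N^{1/r}$.

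(iii) Let $V=2^{N(M+1)}$. For $k_0\le k\le N$, cut the arc over $[2^{-k},2^{1-k}]$ into $n_k\approx(2^{-k(M+1)}V)^{1/4}$ pieces $J$ of equal length. Then
\[
|T_J|\approx2^{k(M+1)}n_k^3\approx2^{k/q}V^{3/4},\qquad n_k|T_J|\approx V .
\]
The union $O$ of all these boxes has $|O|\lesssim NV$, while $\|S\one_O\|_{q,s}\gtrsim N^{1/s}V^{3/4}$. Hence $1/s\le3/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The curve is a finite union of arcs, each congruent to a graph over some $[0,t_0]$ with $\phi''\approx t^{m-2}$. Here $2\le m\le M$, and $m=M$ occurs.

For necessity, take an arc with $m=M$. If $\RR<\infty$, then $\KK<\infty$ on this arc by Theorem \ref{main}. The subarcs $J_k$ over $[2^{-k},2^{1-k}]$ have $A(J_k)\approx2^{-k(M+1)}$. So \eqref{knapp} gives $1/q\ge(M+1)/p'$, and Lemma \ref{examples} gives the other conditions.

For sufficiency, Corollary \ref{affine} shows that on each arc
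\[
\|t^{(M-2)/4}\hat F\|_{L^{4/3}(\sigma)}\lesssim\|F\|_{4/3,1}.
\]
The function $t^{-(M-2)/4}$ lies in $L^{4/(M-2),\infty}(\sigma)$, or in $L^\infty$ if $M=2$. H\"older's inequality in Lorentz spaces gives the estimate $L^{4/3,1}\to L^{4/(M+1),4/3}$. Interpolation with $L^1\to L^\infty$ gives $L^{p,r}\to L^{q,r}$ for $p<4/3$ and $1/q=(M+1)/p'$. The remaining cases follow from the inclusions between Lorentz spaces on a finite measure space.
\end{proof}

\section{Appendix}

The first lemma is a form of Hardy's inequality.

\begin{lem}\label{hardy}
Let $0\le b_0<b<b_1$ and $0<v\le\infty$. Let $u,w\ge0$ be functions on two measure spaces such that, for all $\tau>0$,
\[
|\{u>\tau\}|\le C\int\min\{(w/\tau)^{b_0},(w/\tau)^{b_1}\}.
\]
Then $\|u\|_{b,v}\lesssim C^{1/b}\|w\|_{b,v}$.
\end{lem}
\begin{proof}
Put $u_k=2^{kb}|\{u>2^k\}|$ and define $w_k$ likewise. Then $u_k\lesssim C\sum_j2^{-c|j-k|}w_j$ for some $c>0$. This convolution is bounded on $\ell^{v/b}$.
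\end{proof}

The next lemma is a version of the affine isoperimetric inequality. Its proof follows the argument in \cite{Fr}. Affine arclength is the measure $\alpha=(\phi'')^{1/3}dt$, where $\phi''$ is the pointwise second derivative, which exists almost everywhere.

\begin{lem}\label{isop}
For disjoint subarcs $J_i$ of an arc $J$, we have $\sum_iA(J_i)^{1/3}\lesssim A(J)^{1/3}$. Also $\alpha(J)\lesssim A(J)^{1/3}$.
\end{lem}
\begin{proof}
By scaling, let $J$ lie over $[0,1]$, and put $h(t)=t(1-t)$. The arc over $[a,b]$ has $A=\frac12\int_{(a,b)}(t-a)(b-t)\,d\phi'(t)$. For $a<t<b$,
\[
\frac{(t-a)(b-t)}{h(t)}\le\frac{(b-a)^2}{b(1-a)}\le\Big(\int_a^bh^{-1/2}\Big)^2 .
\]
So $A(J_i)^{1/3}\le(\int h\,d\phi')^{1/3}(\int h^{-1/2}dt)^{2/3}$, with both integrals over the interior of $J_i$. Sum by H\"older's inequality, using $\int_0^1h^{-1/2}=\pi$. In the same way, $\alpha(J)\le\pi^{2/3}(\int h\phi''dt)^{1/3}$.
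\end{proof}

In the following lemma, the loss depends only on the scale at which the argument stops, and not on the initial scale. This is what makes the sums in Chapter \ref{ch:proof} converge.

\begin{lem}\label{branch}
Let $\beta,\e>0$. Let $\omega$ be a complex measure on an interval $U_0$ with $|\omega|(U)\le|U|^\beta$ for all subintervals $U$. If $|\omega(U_0)|>\tau$, there are dyadic subintervals $I_-,I,I_+$ of $U_0$ of equal length, with $I_\pm\subset5I$ on opposite sides of $I$, such that
\[
|I|^\beta\gtrsim\tau,\qquad|\omega(I_\pm)|\gtrsim\tau\,(\tau/|I|^\beta)^\e .
\]
\end{lem}
\begin{proof}
Suppose $U_j$ has been defined, and put $\tau_j=c\tau(\tau/|U_j|^\beta)^\e$. Call a quarter $I'$ of $U_j$ large if $|\omega(I')|>\tau_j$. If two non-adjacent quarters are large, stop. Otherwise let $U_{j+1}$ be a union of two adjacent quarters containing all the large ones. Then $|\omega(U_{j+1})|\ge|\omega(U_j)|-2\tau_j$. All quarters which occur are dyadic.

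We claim that $|\omega(U_j)|\ge\tau/2$ for all $j$. If this holds for $j$, then $|U_j|^\beta\ge\tau/2$. The $\tau_i$ grow geometrically, so $2\sum_{i\le j}\tau_i\le\tau/2$ for a small $c=c(\beta,\e)$. This gives the claim for $j+1$.

In particular $|U_j|^\beta\ge\tau/2$ for all $j$, so the process stops. Take for $I_\pm$ the two large quarters, and for $I$ a quarter between them.
\end{proof}

The last lemma is a version of the trilinear estimate of \cite{BCT} for Lipschitz surfaces with small constant. The induction is modelled on those of Guth \cite{Gu} and Bejenaru \cite{Be}.

\begin{lem}\label{trilinear}
For every $\e>0$ there is $\eta>0$ with the following property. Let $0<\delta\le D$, and let $w_i\in L^2(\R^3)$, $i=1,2,3$, be supported in compact sets $\Sigma_i$ with
\[
\Sigma_i-\Sigma_i\subset\{\zeta:|\zeta|\le D+\delta,\ |\zeta_i|\le\eta|\zeta|+\delta\}.
\]
Then $F_i=\hat w_i$ satisfy $\int|F_1F_2F_3|\lesssim_\e(D/\delta)^\e\delta^{3/2}\prod_i\|F_i\|_2$.
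\end{lem}
\begin{proof}
By scaling let $D=1$. For any $\delta>0$, let $C(\delta)$ be the best constant in
\[
\int|F_1F_2F_3|\le C(\delta)\,\delta^{3/2}\prod_i\|F_i\|_2
\]
under the support hypothesis. For $\delta\ge1$ we have $\|F_1\|_\infty\lesssim\delta^{3/2}\|F_1\|_2$, so $C(\delta)\lesssim1$.

Fix a Schwartz function $\chi$ with $\int|\chi|^3=1$ and Fourier support in the unit ball. Put $R=\delta/\eta$ and $\chi_y(x)=\chi(R(x-y))$. The functions $\chi_yF_i$ satisfy the hypothesis with $5R$ in place of $\delta$. With $g_i(y)=\|\chi_yF_i\|_2^2$, we get
\[
\int|F_1F_2F_3|=R^3\iint\prod_i|\chi_yF_i|\,dx\,dy\lesssim C(5R)\,R^{9/2}\int\prod_ig_i(y)^{1/2}dy .
\]
Each $g_i$ is the convolution of $|F_i|^2$ with a function whose Fourier support lies in $\{|\zeta|\le2R\}$. So $\hat g_i$ is supported where $|\zeta_i|\le3\delta$, and Bernstein's inequality gives $g_i\lesssim\delta\int g_i\,dy_i$. Also $\int g_i\approx R^{-3}\|F_i\|_2^2$. By the Loomis--Whitney inequality,
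\[
\int\prod_ig_i^{1/2}\lesssim\delta^{3/2}R^{-9/2}\prod_i\|F_i\|_2 .
\]
Thus $C(\delta)\le C_0\,C(5\delta/\eta)$ with an absolute constant $C_0$. Choose $\eta<1$ with $(5/\eta)^\e\ge C_0$ and iterate.
\end{proof}

\begin{thebibliography}{BCSS}
\small
\bibitem[Ba1]{Ba1} B.~Barcel\'o, On the restriction of the Fourier transform to a conical surface, Trans. Amer. Math. Soc. 292 (1985).
\bibitem[Ba2]{Ba2} B.~Barcel\'o, The restriction of the Fourier transform to some curves and surfaces, Studia Math. 84 (1986).
\bibitem[BCSS]{BCSS} W.~Beckner, A.~Carbery, S.~Semmes, F.~Soria, A note on restriction of the Fourier transform to spheres, Bull. London Math. Soc. 21 (1989).
\bibitem[Be]{Be} I.~Bejenaru, The multilinear restriction estimate: a short proof and a refinement, arXiv:1601.03336.
\bibitem[BCT]{BCT} J.~Bennett, A.~Carbery, T.~Tao, On the multilinear restriction and Kakeya conjectures, Acta Math. 196 (2006).
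\bibitem[BL]{BL} J.~Bergh, J.~L\"ofstr\"om, Interpolation Spaces, Springer, 1976.
\bibitem[BG]{BG} J.~Bourgain, L.~Guth, Bounds on oscillatory integral operators based on multilinear estimates, Geom. Funct. Anal. 21 (2011).
\bibitem[Bu]{Bu} S.~Buschenhenke, A sharp $L^p$-$L^q$ Fourier restriction theorem for a conical surface of finite type, Math. Z. 280 (2015); arXiv:1208.5876.
\bibitem[COV]{COV} C.~Cascante, J.~Ortega, I.~Verbitsky, On $L^p$-$L^q$ trace inequalities, J. London Math. Soc. 74 (2006).
\bibitem[C]{C} M.~Christ, Estimates for the $k$-plane transform, Indiana Univ. Math. J. 33 (1984).
\bibitem[F]{F} C.~Fefferman, Inequalities for strongly singular convolution operators, Acta Math. 124 (1970).
\bibitem[Fr]{Fr} M.~Fraccaroli, Uniform Fourier restriction for convex curves, arXiv:2111.06874.
\bibitem[Gr]{Gr} P.~Gressman, On multilinear determinant functionals, arXiv:0911.1283.
\bibitem[Gu]{Gu} L.~Guth, A short proof of the multilinear Kakeya inequality, Math. Proc. Cambridge Philos. Soc. 158 (2015).
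\bibitem[H]{H} J.~Hickman, An affine Fourier restriction theorem for conical surfaces, Mathematika 60 (2014); arXiv:1307.3735.
\bibitem[N]{N} F.~Nicola, Slicing surfaces and the Fourier restriction conjecture, Proc. Edinb. Math. Soc. 52 (2009); arXiv:0804.3696.
\bibitem[O]{O} D.~Oberlin, Fourier restriction for affine arclength measures in the plane, Proc. Amer. Math. Soc. 129 (2001).
\bibitem[Sj]{Sj} P.~Sj\"olin, Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$, Studia Math. 51 (1974).
\bibitem[So]{So} C.~Sogge, A sharp restriction theorem for degenerate curves in $\R^2$, Amer. J. Math. 109 (1987).
\bibitem[TV]{TV} T.~Tao, A.~Vargas, A bilinear approach to cone multipliers I, Geom. Funct. Anal. 10 (2000).
\bibitem[TVV]{TVV} T.~Tao, A.~Vargas, L.~Vega, A bilinear approach to the restriction and Kakeya conjectures, J. Amer. Math. Soc. 11 (1998).
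\bibitem[W]{W} T.~Wolff, A sharp bilinear cone restriction estimate, Ann. of Math. 153 (2001).
\bibitem[Z]{Z} A.~Zygmund, On Fourier coefficients and transforms of functions of two variables, Studia Math. 50 (1974).
\end{thebibliography}
\end{document}
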